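# The General One-Loop Four-Point Function from the Analytic Conformal Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the one-loop solutions of crossing symmetry in weakly coupled four-dimensional conformal theories. We assume a convergent operator product expansion with integer classical exponents and polynomial growth in the Regge limit. We prove that every solution, for external operators of any dimension and spin, is a combination of the box function, $\log u$, $\log v$ and $1$ with rational coefficients. For four arbitrary scalars we construct a basis of solutions with given Regge growth and count them. For identical scalars of classical dimension $\Delta$ and Regge spin below two there are exactly $\Delta(2\Delta-1)$ parameters besides the external anomalous dimension. We identify low-lying CFT data that can be chosen freely and that fix the correlator.

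## 1 Introduction

Crossing symmetry and the operator product expansion (OPE) strongly constrain conformal field theories (CFTs) in more than two dimensions [1]. The analytic study of these constraints at large spin [2,3] has developed into large spin perturbation theory [4] and the Lorentzian inversion formula [5]. In weakly coupled theories such methods determine much of the leading-twist spectrum [6–9].

Henriksson and Łukowski [10], see also [11], applied them to a complete correlator. They expanded the four-point function of identical scalars of classical dimension two in the coupling,

$$\mathcal G=\mathcal G^{(0)}+g\,\mathcal G^{(1)}+\dots, \tag{1.1}$$

assumed a large spin expansion with at most one power of $\log \ell$, and resummed the resulting CFT data. They found a family with four parameters, in addition to the external anomalous dimension, which contains the Konishi correlator of $\mathcal N=4$ super Yang–Mills. Higher dimensions and mixed correlators were left as open problems.

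In this paper we solve both problems, by a method that needs neither a large spin expansion nor a resummation. Our results are the following.

1. Every one-loop four-point function, including those of spinning operators, is a rational combination of the box function, two logarithms and $1$.
2. For four arbitrary scalars we give an explicit basis of solutions with prescribed Regge growth.
3. For identical scalars of classical dimension $\Delta$ and Regge spin at most $J$, the number of parameters is $\binom{2\Delta+\lfloor J/2\rfloor}{2}$.
4. These parameters can be taken to be the averaged anomalous dimensions with $\ell+2\tau\le 4\Delta+J$ and structure constants with $\ell+2\tau\le4\Delta+J-2$, where $\tau$ is the classical twist and $\ell$ the spin.

For $\Delta=2$ and $J<2$ there are six solutions. They are the four of [10], a contact term, and a solution that is unbounded in spin but lies outside the family of [10].

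We use three assumptions, made precise in section 2:

- The correlator has an OPE in each of the three channels, with its usual domain of convergence, order by order in $g$.
- The exponents in the OPE are integers at $g=0$, as they are for Wick contractions of free fields in four dimensions.
- The one-loop correlator grows at most polynomially in the Regge limit.

The analogous tree-level classification is due to Nikolov, Stanev and Todorov [12,13]. Solutions truncated in spin were studied in [14], and solutions with vanishing double discontinuity were classified by dispersive sum rules in [15]. Dispersion relations [16,17] reconstruct a correlator from its discontinuities, but in our problem the discontinuities are themselves unknown. The functional form in result 1 is familiar from Feynman diagrams and has served as an ansatz for holographic correlators [18]. Here it is derived.

Section 2 states the assumptions, and section 3 derives the general form of the correlator. Section 4 constructs all solutions for scalars. Section 5 treats identical operators and compares with [10]. We conclude in section 6. Two elementary lemmas are proved in the appendix.

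## 2 Four-Point Correlators

### 2.1 The OPE at One Loop

Place the four operators at the points $0,z,1,\infty$ of a plane, and let

$$u=z\bar z,\qquad v=(1-z)(1-\bar z).\tag{2.1}$$

We write $f(z,\bar z)$ for the order-$g$ term of the correlator. For spinning operators, $f$ is any component with definite charges under rotations of the plane. We treat $z$ and $\bar z$ as independent, starting from $z\in\mathbb H_+$ and $\bar z\in\mathbb H_-$, the upper and lower half-planes. All logarithms are principal branches, with $\log u=\log z+\log\bar z$ and $\log v=\log(1-z)+\log(1-\bar z)$.

The three channels have local coordinates and cut domains

$$\begin{aligned}
t_1&=z, & \Omega_1&=\mathbb C\setminus[1,\infty),\\
t_2&=1-z, & \Omega_2&=\mathbb C\setminus(-\infty,0],\\
t_3&=1/z, & \Omega_3&=\mathbb P^1\setminus[0,1].
\end{aligned}\tag{2.2}$$

The OPE in channel $i$ is an expansion in powers $t_i^h\bar t_i^{\bar h}$. Written in the radial variable $\rho$, where $t_i=4\rho/(1+\rho)^2$, it converges for $z,\bar z\in\Omega_i$ [19,20]. An anomalous dimension shifts $h$ and $\bar h$ equally, so it produces a single logarithm at first order. Our first two assumptions therefore read as follows.

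**(A1)** There is an integer $M\ge0$ such that, for $i=1,2,3$,

$$f=A_i\,(\log t_i+\log\bar t_i)+B_i\qquad\text{on }\mathbb H_+\times\mathbb H_-,\tag{2.3}$$

where $(t_i\bar t_i)^MA_i$ and $(t_i\bar t_i)^MB_i$ are holomorphic on $\Omega_i^2=\Omega_i\times\Omega_i$.

Crossing is the statement that a single function has all three representations.

To reach a Regge limit one takes $\bar z$ around one OPE point, which adds $\pm2\pi i A_i$ to $f$, and then sends $z$ and $\bar z$ to another OPE point. The third assumption is:

**(A2)** There are a constant $C$ and an integer $K\ge 0$ such that, for $i\neq j$,

$$|A_i|\le C\,|\mathrm{Im}\,t_j\;\mathrm{Im}\,\bar t_j|^{-K/2}\tag{2.4}$$

whenever $t_j$ and $\bar t_j$ are small and lie in the same half-plane.

This holds, for instance, if the coefficients of the expansion of $A_i$ in $\rho,\bar\rho$ grow at most polynomially.

### 2.2 The Box Function

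The box function [21] is

$$\Phi(u,v)=\frac{\log u\,\big(\log(1-z)-\log(1-\bar z)\big)+2\,\mathrm{Li}_2(z)-2\,\mathrm{Li}_2(\bar z)}{z-\bar z}.\tag{2.5}$$

It obeys $\Phi(u,v)=\Phi(v,u)=u^{-1}\Phi(1/u,v/u)$ and

$$\partial_z\big[(z-\bar z)\Phi\big]=-\frac{\log v}{z}-\frac{\log u}{1-z},\tag{2.6}$$

with a similar formula for $\partial_{\bar z}$. By these symmetries $\Phi$ satisfies (A1), with $A_i$ equal to $\beta_i=\xi_i/(z-\bar z)$, where

$$\begin{gathered}
\xi_1=\log(1-z)-\log(1-\bar z),\qquad \xi_2=\log\bar z-\log z,\\
\xi_3=\log(1-1/\bar z)-\log(1-1/z).
\end{gathered}\tag{2.7}$$

On $\mathbb H_+^2$ and $\mathbb H_-^2$ we have $\xi_1+\xi_2+\xi_3=0$. The functions $1,\xi_1,\xi_2$ are linearly independent over the rational functions, as their monodromies around $z=0$ and $z=1$ show.

The map $z\to1-1/z$, applied to both variables, preserves the half-planes and permutes the $\Omega_i$ and the $\xi_i$ cyclically. It leaves invariant the function

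$$W=\frac{(z-\bar z)^3}{uv}=\prod_{i=1}^3\big(e^{\xi_i}-1\big).\tag{2.8}$$

## 3 Four-Point Correlator from Its Logarithms

In this section we solve (A1) and (A2). We first derive a linear relation between the three functions $A_i$. This relation makes each $A_i$ rational along a family of curves, and the three families together determine the $A_i$. We then reconstruct $f$.

### 3.1 The Three-Term Relation

The set $\Omega_i\cap\Omega_j$ consists of the two half-planes and one open real interval. Let $f_{ij}$ be the function on $\mathbb H_+^2$ obtained by continuing $\bar z$ through this interval. The interval is $(0,1)$ for $f_{12}$, $(1,\infty)$ for $f_{23}$ and $(-\infty,0)$ for $f_{13}$.

In the representation (2.3), the two continuations available in channel $i$ differ only in the branch of $\log\bar t_i$. Hence

$$f_{12}-f_{13}=2\pi i A_1,\qquad f_{23}-f_{12}=2\pi iA_2,\qquad f_{13}-f_{23}=2\pi iA_3 .\tag{3.1}$$

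In particular, $f$ determines the $A_i$ and $B_i$. Continuing $z$ instead of $\bar z$ gives the same equations on $\mathbb H_-^2$ with the signs reversed. Adding the three equations, we find

$$A_1+A_2+A_3=0\qquad\text{on }\mathbb H_+^2\text{ and on }\mathbb H_-^2.\tag{3.2}$$

### 3.2 Rationality along Curves

Fix $c>0$ with $c\ne1$, and consider $h(z)=A_2(z,cz)$. This is the restriction of $A_2$ to the curve $\xi_2=\log c$. By (A1), $h$ is meromorphic on $\Omega_2$, with poles of order at most $M$ at $z=1$ and $z=1/c$ and no others.

For non-real $z$, the points $z$ and $cz$ lie in the same half-plane, so (3.2) gives

$$h(z)=-A_1(z,cz)-A_3(z,cz).\tag{3.3}$$

The right-hand side is holomorphic across the negative real axis. Thus $h$ has no cut, and it is meromorphic on $\mathbb C\setminus\{0\}$. By (A2) and appendix A.1, its singularities at $0$ and $\infty$ are poles of order at most $K$. So $h$ is rational.

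On the same curve,

$$W=\frac{(1-c)^3z}{c\,(1-z)(1-cz)},\qquad e^{\xi_1}=\frac{1-z}{1-cz}.\tag{3.4}$$

Therefore $W^Kh$ has poles only at $z=1$ and $z=1/c$, of order at most $N=M+K$. These two points are the zero and the pole of the global coordinate $e^{\xi_1}$. It follows that $W^Kh$ is a linear combination of the functions $e^{m\xi_1}$ with $|m|\le N$.

Set $\hat A_i=W^KA_i$. By cyclic symmetry, on every curve where $\xi_i$ is a non-zero real constant, $\hat A_i$ is a combination of $e^{m\xi_j}$ with $|m|\le N$, for either $j\neq i$.

### 3.3 Solving the Three-Term Relation

Equation (3.2) is now a functional equation of Abel and Levi-Civita type, and we use the classical method of eliminating unknown functions by differentiation.

Since $d\xi_1\wedge d\xi_2=(\bar z-z)\,dz\wedge d\bar z/(uv)$, the functions $\xi_1,\xi_2$ are local coordinates on $\mathbb H_+^2$ away from the diagonal. Define

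$$V_1=\partial_{\xi_2},\qquad V_2=\partial_{\xi_1},\qquad V_3=\partial_{\xi_1}-\partial_{\xi_2},\qquad Q(x)=\prod_{m=-N}^N(x-m).\tag{3.5}$$

The vector field $V_i$ is tangent to the level curves of $\xi_i$. By section 3.2, $Q(V_i)\hat A_i$ vanishes wherever $\xi_i$ is real and non-zero. A holomorphic function that vanishes on a real hypersurface vanishes identically, so $Q(V_i)\hat A_i=0$. The $V_i$ commute, and (3.2) then gives

$$Q(V_1)\hat A_1=0,\qquad Q(V_2)Q(V_3)\hat A_1=0.\tag{3.6}$$

The first equation says that, locally, $\hat A_1=\sum_{|m|\le N}g_m(\xi_1)e^{m\xi_2}$. The second becomes

$$Q(\partial_{\xi_1})\,Q(\partial_{\xi_1}-m)\,g_m=0 .\tag{3.7}$$

This equation has constant coefficients, and its characteristic roots are integers of multiplicity at most two. Hence $\hat A_1$ is at most linear in $\xi_1$, with coefficients that are Laurent polynomials in $e^{\xi_1}$ and $e^{\xi_2}$. The same argument applies in the other two channels.

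Let $\mathcal R$ be the ring of polynomials in $z,\bar z$ divided by powers of $uv(z-\bar z)$. It contains $e^{\pm\xi_i}$ and $W^{-1}$. We have shown that $A_i=R_i\beta_i+L_i$ with $R_i,L_i\in\mathcal R$, and this identity extends analytically to $\Omega_i^2$. Insert it into (3.2). The independence of $1,\xi_1,\xi_2$ forces the three $R_i$ to be equal, so that

$$A_i=R\,\beta_i+L_i,\qquad L_1+L_2+L_3=0.\tag{3.8}$$

### 3.4 The Complete One-Loop Function

Consider

$$T=f-R\,\Phi-L_1\log u-L_2\log v.\tag{3.9}$$

By (3.8), the logarithm cancels in channels 1 and 2. In channel 3, both $\log u$ and $\log v$ equal $-(\log t_3+\log\bar t_3)$ up to functions holomorphic on $\Omega_3^2$, so it cancels there as well.

Multiply $T$ by a high power of $uv(z-\bar z)$. The product extends holomorphically to each $\Omega_i^2$, apart from poles of bounded order at $z=\infty$ and $\bar z=\infty$. For fixed $\bar z\in\mathbb H_-$, the three extensions in $z$ agree on their overlaps, because $\Omega_i\cap\Omega_j$ is connected and contains $\mathbb H_+$. The $\Omega_i$ cover the sphere, so the product is a polynomial in $z$ of bounded degree. The same holds with $z$ and $\bar z$ exchanged. The product is therefore a polynomial in both variables, and $T\in\mathcal R$.

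**Result 1.** *Every function satisfying (A1) and (A2) has the form*

$$f=R\,\Phi+L_1\log u+L_2\log v+T,\qquad R,L_1,L_2,T\in\mathcal R.\tag{3.10}$$

The coefficients are unique, by (3.1) and (3.8).

We will also use a converse: a function of the form (3.10) that satisfies (A1) automatically satisfies (A2). Indeed, (3.8) is bounded by inverse powers of $|\mathrm{Im}\,t_j|$, $|\mathrm{Im}\,\bar t_j|$ and $|t_j-\bar t_j|$. Since $A_i$ is regular on the diagonal, the last factor is removed by the maximum principle on the disc $|t_j-\bar t_j|\le\frac12|\mathrm{Im}\,\bar t_j|$.

## 4 Correlators of Scalar Operators

Not every function (3.10) is a solution, because the poles of its coefficients at $z=\bar z$ must cancel in $A_i$ and $B_i$. In this section we solve this condition for four arbitrary scalars.

### 4.1 The Reduced Correlator

We treat the three channels symmetrically by using

$$X_1=x_{12}^2x_{34}^2,\qquad X_2=x_{14}^2x_{23}^2,\qquad X_3=x_{13}^2x_{24}^2,\tag{4.1}$$

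so that $u=X_1/X_3$ and $v=X_2/X_3$. A homogeneous function of the $X_i$ is identified with its value at $X=(u,v,1)$. We write $e_1,e_2,e_3$ for the elementary symmetric polynomials in the $X_i$, and

$$\lambda=e_1^2-4e_2=X_3^2\,(z-\bar z)^2 .\tag{4.2}$$

The box function becomes $\Phi(X)=\Phi(u,v)/X_3$, which is totally symmetric and has degree $-1$.

Suppose that the classical twists in channel $i$ of the connected correlator lie in $\tau_i+2\mathbb Z_{\ge0}$. Write

$$\langle\mathcal O_1\mathcal O_2\mathcal O_3\mathcal O_4\rangle_{\rm conn}=\prod_{a<b}|x_{ab}|^{\tau_{ab}+\delta-\Delta_a-\Delta_b}\,\big(f^{(0)}(X)+g\,f(X)+\dots\big).\tag{4.3}$$

Here $\tau_{ab}=\tau_i$ if $x_{ab}^2$ is a factor of $X_i$, and $\delta=\frac13\sum_a(\Delta_a-\Delta_a^{(0)})$. Conformal invariance makes $f$ homogeneous of degree

$$n=\tfrac12\Big(\sum_a\Delta_a^{(0)}-\sum_i\tau_i\Big),\tag{4.4}$$

and our assumption of integer exponents requires $n\in\mathbb Z$.

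The leading power has been removed in every channel. Thus $f$ belongs to the space $\mathcal V_n$ of functions that satisfy (A1) and (A2) and for which

$$A_1,\ B_1,\qquad A_2,\ B_2,\qquad u^{-n}A_3,\ u^{-n}B_3$$

are holomorphic on the respective $\Omega_i^2$ and symmetric under $z\leftrightarrow\bar z$. Permutations of the $X_i$ act on $\mathcal V_n$.

For $f\in\mathcal V_n$, uniqueness makes the coefficients in (3.10) symmetric in $z,\bar z$, and hence rational in $u,v$. We can therefore write

$$f=R\,\Phi+\sum_{i=1}^3L_i\log X_i+T,\qquad \sum_iL_i=0,\tag{4.5}$$

where $R$ has degree $n+1$ and $L_i,T$ have degree $n$.

These coefficients have no poles at $X_i=0$. The function $A_1=R\beta_1+L_1$ is regular at $z=0$, while $\beta_1|_{z=0}=\log v/(1-v)$ is not rational. The leading Laurent coefficient at $z=0$ then shows that $R$ and $L_1$ are regular there. Regularity of $B_1$ now implies that $L_2\log v+T$ is regular, and the same reasoning applies to $L_2$ and $T$. The other channels follow by permutation. So all denominators in (4.5) are powers of $\lambda$.

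Write $R=q/\lambda^k$ with $q$ a polynomial and $k\ge0$ minimal. We call $k$ the *order* of $f$. Since $A_i$, $B_i$, $\beta_i$ and $\Phi$ are regular on the diagonal, $\lambda^kL_i$ and $\lambda^kT$ are also polynomials. In particular, the solutions of order zero are exactly the functions (4.5) with polynomial coefficients.

### 4.2 Poles and Regge Growth

With the usual normalisation, the correlator in channel 1 behaves as $u^{\tau_1/2}f$. It has Regge spin at most $J$ if it is $O(z^{1-J})$ when $\bar z$ is taken around $1$ and then $z\to0^+$ with $\bar z=cz$. On the first sheet $f=O(\log z)$. Setting $r_1=J+\tau_1-2$, which we take to be non-negative, the condition becomes

$$A_2(z,cz)=O(z^{-1-r_1})\qquad\text{for every }c>0.\tag{4.6}$$

For non-negative integers $r=(r_1,r_2,r_3)$, let $\mathcal V_n^{\,r}\subset\mathcal V_n$ be defined by (4.6) and its cyclic images. We write $\mathcal V_n^J$ when all $r_j$ equal $J$.

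For a homogeneous polynomial $q$, let $\nu_1(q)$ be the lowest total degree in $z,\bar z$ that occurs in $q(u,v,1)$. Equivalently, it is the lowest weight that occurs when $u$ has weight two and $y=1-v$ has weight one. It is unchanged under $X_2\leftrightarrow X_3$. We set $\nu_1(q\lambda^{-\kappa})=\nu_1(q)-2\kappa$ and define $\nu_2,\nu_3$ by permutation.

Let $f$ have order $k$. Let $q_d$ and $w_d$ be the parts of $q=\lambda^kR$ and $w=\lambda^kL_2$ that have degree $d$ in $z,\bar z$. For positive $z,\bar z$ the function $\beta_2$ is homogeneous of degree $-1$, so

$$A_2=\sum_{d\ge0}h_d,\qquad h_d=\frac{q_d\,\beta_2+w_{d-1}}{(z-\bar z)^{2k}} .\tag{4.7}$$

The sum is finite, and $h_d$ is homogeneous of degree $d-1-2k$. These degrees are distinct, so each $h_d$ is separately regular on the diagonal. There are two cases.

- If $q_d=0$, then $h_d$ is a polynomial. It either vanishes or has non-negative degree.
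- If $q_d\ne0$, then $h_d\neq0$, and the function $-q_d(z,1)\log z+(z-1)w_{d-1}(z,1)$ vanishes at $z=1$ to order at least $2k+1$. By appendix A.2, its order of vanishing is at most $2d+1$. Hence $d\ge k$.

The second case gives, in every channel,

$$\nu_j(q)\ge k.\tag{4.8}$$

Looking at the term of lowest degree in (4.7), the two cases together give

$$f\in\mathcal V_n^{\,r}\iff\nu_j(R)\ge-r_j\ \text{ for }j=1,2,3.\tag{4.9}$$

They also show that for $f\in\mathcal V_n^{\,r}$,

$$\nu_1(L_2)\ge-r_1-1.\tag{4.10}$$

All exponents in (4.7) are integers. A bound with non-integer $J$ is therefore equivalent to the bound with $\lfloor J\rfloor$.

Parametrise the conic $\lambda=0$ by $X_i=s_i^2$ with $s_1+s_2+s_3=0$. For $X_3=1$ this is $s=(z,1-z,-1)$. For $f$ of order at most $k$, with $q=\lambda^kR$, define the *leading coefficient*

$$\sigma_k(f)=\frac{q(s_1^2,s_2^2,s_3^2)}{(s_1s_2s_3)^k}.\tag{4.11}$$

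The numerator has degree $2(n+1+2k)$ and vanishes at $s_j=0$ to order at least $\nu_j(q)$. For $f\in\mathcal V_n^{\,r}$, equations (4.8) and (4.9) show that $\sigma_k(f)$ lies in the space

$$\mathcal W_k=\Big\{\text{binary forms of degree }2n+2+k\text{ divisible by }\prod_js_j^{(k-r_j)_+}\Big\},\tag{4.12}$$

where $x_+=\max(x,0)$. For $k\ge1$, the leading coefficient $\sigma_k(f)$ vanishes exactly when $f$ has order less than $k$.

### 4.3 Constructing All Solutions

We now show that every element of $\mathcal W_k$ occurs. With $\partial_i=\partial/\partial X_i$, consider multiplication by $X_i$ and the operators

$$\theta_i=X_i\partial_i,\qquad\mathcal D_+=\sum_iX_i^2\partial_i,\qquad\mathcal D_-=X_1^{-1}\theta_1^2 .\tag{4.13}$$

All of them map solutions to solutions. A symmetric holomorphic function of $t,\bar t$ is holomorphic in $t+\bar t$ and $t\bar t$, so derivatives in the $X_i$ create no poles on the diagonal. The operator $\mathcal D_-$ creates no pole at $X_1=0$, because in

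$$\theta_1^2(A\log X_1+B)=(\theta_1^2A)\log X_1+2\theta_1A+\theta_1^2B$$

every coefficient is divisible by $X_1$. Condition (A2) follows from the converse to Result 1.

By (2.6), each operator transforms $R$ by acting directly on $R/\sqrt\lambda=q\,\lambda^{-k-1/2}$. The effects are listed below, with the leading coefficient given up to a non-zero constant.

| operator | change of $n$ | change of $k$ | $\sigma$ is multiplied by | $\nu_j(R)$ changes by at least |
|---|---|---|---|---|
| $X_i$ | $+1$ | $0$ | $s_i^2$ | $2\delta_{ij}$ |
| $\theta_i$ | $0$ | $+1$ | $s_i$ | $\delta_{ij}-1$ |
| $\mathcal D_+$ | $+1$ | $+1$ | $s_1s_2s_3$ | $0$ |
| $\mathcal D_-$ | $-1$ | $+2$ | $1$ | $-2$ |

For the third and fourth columns, note that the most singular term arises when all derivatives act on the power of $\lambda$. On the conic we have $\theta_i\lambda=4s_i\,s_1s_2s_3$ and $\sum_is_i^3=3s_1s_2s_3$, which gives the stated factors.

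For the last column take $j=1$. On functions of degree $d$ in the $X_i$,

$$\theta_1=u\partial_u,\qquad\theta_2=-(1-y)\partial_y,\qquad\theta_3=d-\theta_1-\theta_2,\qquad\mathcal D_+=d+(u-1)\theta_1-y\theta_2 .\tag{4.14}$$

Thus $\theta_1$ and $\mathcal D_+$ do not lower the weight, while $\theta_2$ and $\theta_3$ lower it by at most one. The other values of $j$ follow by permutation. The last row follows from the first two.

In every row, $\nu_j(R)+k$ increases by at least the power of $s_j$ in the fourth column. We start from $\Phi\in\mathcal V_{-1}$, which has $R=1$, and define

$$f_p=X^m\,\theta^\alpha\,\mathcal D_+^{\,\epsilon}\,\mathcal D_-^{\,l}\,\Phi,\qquad p_j=2m_j+\alpha_j+\epsilon,\tag{4.15}$$

where $m$ and $\alpha$ are multi-indices. This solution has degree $n=|m|+\epsilon-l-1$ and order $k=|\alpha|+\epsilon+2l$. Its leading coefficient is proportional to $s_1^{p_1}s_2^{p_2}s_3^{p_3}$, and $\nu_j(R)\ge p_j-k$.

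Given $n$ and $k\geq1$, every multi-index $p$ with $|p|=2n+2+k$ is obtained in this way:

- If $n\le-1$, take $l=-n-1$, $\alpha=p$, $m=0$ and $\epsilon=0$.
- If $n\ge0$, $k=1$ and all $p_j$ are odd, take $\epsilon=1$, $m_j=(p_j-1)/2$, $\alpha=0$ and $l=0$.
- Otherwise at most $k$ of the $p_j$ are odd, so $\sum_j\lfloor p_j/2\rfloor\ge n+1$. Take any $m$ with $2m_j\le p_j$ and $|m|=n+1$, together with $\alpha=p-2m$ and $\epsilon=l=0$.

If $p_j\ge(k-r_j)_+$ for all $j$, then $f_p\in\mathcal V_n^{\,r}$ by (4.9). The corresponding monomials span $\mathcal W_k$, and those with $p_3=(k-r_3)_+$ form a basis of it. Induction on the order gives the classification.

**Result 2.** *A basis of $\mathcal V_n^{\,r}$ consists of a basis of the functions (4.5) with polynomial coefficients, together with one function $f_p$ for each $k\geq1$ and each $p$ satisfying*

$$|p|=2n+2+k,\qquad p_1\ge(k-r_1)_+,\qquad p_2\ge(k-r_2)_+,\qquad p_3=(k-r_3)_+ .$$

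*With $d_n=\frac12(n+1)(n+2)$ for $n\ge0$ and $d_n=0$ otherwise,*

$$\dim\mathcal V_n^{\,r}=3d_n+d_{n+1}+\sum_{k\ge1}\Big(2n+3+k-\sum_{j=1}^3(k-r_j)_+\Big)_+<\infty.\tag{4.16}$$

## 5 The Case of Identical Operators

### 5.1 The General Solution

Let $\mathcal O$ have dimension $\Delta_{\mathcal O}=\Delta+g\gamma_{\rm ext}+\dots$, where $\Delta$ is a positive integer. Apart from the identity, the classical twists in $\mathcal O\times\mathcal O$ are $\tau=2,4,\dots$. The correlator is $X_1^{-\Delta_{\mathcal O}}\mathcal G(u,v)$, and crossing says that it is totally symmetric in the $X_i$.

At tree level the correlator equals $\sum_iX_i^{-\Delta}+e_3^{1-\Delta}P(X)$, where $P$ is a symmetric polynomial of degree $2\Delta-3$ [13]. The expression

$$\sum_iX_i^{-\Delta_{\mathcal O}}+e_3^{\,1-\Delta-(\Delta_{\mathcal O}-\Delta)/3}\,P(X)\tag{5.1}$$

is crossing symmetric and has the correct degree and identity contribution. At order $g$ it contributes $\gamma_{\rm ext}\mathcal G_{\rm ext}$, where

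$$\mathcal G_{\rm ext}=u^\Delta\log u+\frac{u^\Delta}{v^\Delta}\log\frac uv+\frac{u\,P(u,v,1)}{3\,v^{\Delta-1}}\log\frac{u^2}{v}.\tag{5.2}$$

This is $O(z^2\log z)$ in the Regge limit. Subtracting it leaves a homogeneous problem. For an integer $J\ge0$, the solutions with Regge spin at most $J$ are therefore

$$\mathcal G^{(1)}=\gamma_{\rm ext}\,\mathcal G_{\rm ext}+\frac{u}{v^{\Delta-1}}\,f(u,v,1),\qquad f\in\mathcal V^J_{2\Delta-3}\ \text{ totally symmetric}.\tag{5.3}$$

The maps $\sigma_k$ commute with permutations. By averaging over permutations, the number of symmetric solutions gained at order $k\geq1$ equals the number of independent symmetric forms in $\mathcal W_k$.

Symmetric forms are polynomials in $E_2=\sum_is_i^2$ and $E_3=s_1s_2s_3$. The monomial $E_2^aE_3^b$ belongs to $\mathcal W_k$ when $2a+3b=4\Delta-4+k$ and $b\ge k-J$. The solutions of positive order are thus labelled by pairs $a,b\ge0$ with

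$$2a+3b>4\Delta-4,\qquad 2a+2b\le4\Delta-4+J.\tag{5.4}$$

For order zero, let $\pi(m)$ be the number of independent symmetric polynomials of degree $m$ in three variables. It is the number of pairs with $2a+3b\le m$, and it equals the integer nearest to $(m+3)^2/12$. The coefficient $R$ contributes $\pi(2\Delta-2)$ parameters. The remaining terms correspond one-to-one to the polynomial $T+L_1$, which is an arbitrary polynomial of degree $2\Delta-3$ symmetric in $X_2,X_3$. There are $\Delta(\Delta-1)$ independent such polynomials. Since $(4\Delta-1)^2-(2\Delta+1)^2=12\Delta(\Delta-1)$, the total at order zero is

$$\pi(2\Delta-2)+\Delta(\Delta-1)=\pi(4\Delta-4).\tag{5.5}$$

This is exactly the number of pairs that violate the first inequality in (5.4), and all those pairs satisfy the second. Altogether there is one solution for each pair with $a+b\le2\Delta-2+\lfloor J/2\rfloor$.

For $J=0$, the monomials (5.4) are $E_2^aE_3^{2b'+k}$ with $k\ge1$ and $a+3b'+k=2\Delta-2$. They are the leading coefficients of $e_1^ae_3^{b'}\mathcal D_+^k\Phi$. The case $J=1$ gives no further pairs.

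**Result 3.** *For fixed tree-level correlator and $\gamma_{\rm ext}$, the one-loop solutions with Regge spin at most $J$ form an affine space of dimension*

$$\binom{2\Delta+\lfloor J/2\rfloor}{2}.\tag{5.6}$$

*For $J<2$ the dimension is $\Delta(2\Delta-1)$, and the general solution is (5.3) with*

$$f=T+\sum_iL_i\log X_i+R_0\,\Phi+\sum_{k=1}^{2\Delta-2}R_k(e_1,e_3)\,\mathcal D_+^k\Phi.\tag{5.7}$$

*All coefficients are homogeneous polynomials in the $X_i$. The polynomials $T$ and $R_0$ are symmetric, and $R_k$ has degree $2\Delta-2-k$. The polynomials $T$ and $L_i$ have degree $2\Delta-3$, and the $L_i$ sum to zero and are permuted along with the $X_i$.*

The first cases are:

| $\Delta$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| solutions with $J<2$ | 1 | 6 | 15 | 28 |
| of which have order zero | 1 | 4 | 10 | 19 |

### 5.2 Fixing the Solution from CFT Data

The one-loop CFT data, summed over degenerate operators, are defined by

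$$\mathcal G^{(1)}=\sum_{\tau,\ell}\Big(\langle a^{(1)}\rangle_{\tau,\ell}\,G_{\tau,\ell}+\langle a^{(0)}\gamma\rangle_{\tau,\ell}\,\partial_\tau G_{\tau,\ell}\Big),\tag{5.8}$$

with $\tau=2,4,\dots$ and $\ell$ even. The conformal blocks [22] behave as

$$G_{\tau,\ell}=u^{\tau/2}\Big[(1-v)^\ell\,{}_2F_1\big(\tfrac\tau2+\ell,\tfrac\tau2+\ell;\tau+2\ell;1-v\big)+O(u)\Big].\tag{5.9}$$

Hence every solution (5.3) has a unique expansion (5.8), order by order in $u$ and $1-v$.

We first establish a reduction step. Let $f\in\mathcal V_n^{\,r}$ be totally symmetric, with all $r_j$ equal to $r\geq0$. Write

$$f=\varphi(v)\log u+\psi(v)+O(u\log u),\qquad D=2n+2+r,\qquad N=n+1+r.$$

We claim that

$$\varphi=O\big((1-v)^{D+1}\big)\ \text{ and }\ \psi=O\big((1-v)^{D-1}\big)\quad\Longrightarrow\quad f/e_3\in\mathcal V_{n-3}^{\,r+2}.\tag{5.10}$$

To prove this, set $X=(0,v,1)$, where $\lambda=(1-v)^2$. Then

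$$(1-v)^{r+1}\varphi=(1-v)^rR\,\log v+(1-v)^{r+1}L_1 .\tag{5.11}$$

By (4.9), the coefficient of $\log v$ is a polynomial of degree at most $N$. The last term is also such a polynomial, because $\varphi$ is regular at $v=1$. By hypothesis, (5.11) vanishes at $v=1$ to order $r+D+2=2N+2$. By appendix A.2 it is identically zero. Thus $R$ and $L_1$ vanish on $X_1=0$, and by symmetry $R$ and $L_i$ vanish on $X_i=0$.

We are left with $\psi=L_2\log v+T$. On $X_1=0$ we have $L_2=-L_3$, so this function vanishes both at $X_2=0$ and at $X_3=0$. Together with (4.10), this shows that $(1-v)^{r+1}L_2$ is a combination of $v,\dots,v^{N-1}$. As before, $(1-v)^{r+1}T$ is a polynomial of degree at most $N$.

If $N\ge1$, then $(1-v)^{r+1}\psi$ has $2N$ terms and vanishes at $v=1$ to order $r+D=2N$, so it is zero by appendix A.2. If $N\le0$, it is a constant that vanishes at $v=1$. In both cases $\varphi=\psi=0$. The same then holds in all three channels, so $f/e_3\in\mathcal V_{n-3}$. Finally $\nu_j(e_3)=2$, and (4.9) completes the proof of (5.10).

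Each application of (5.10) raises the leading twist by two and lowers $D$ by four. Starting from $n=2\Delta-3$ and $r=J$, we have $D=4\Delta+J-2\tau$ when the leading twist is $\tau$. Consider therefore the data

$$\begin{aligned}
&\langle a^{(0)}\gamma\rangle_{\tau,\ell}&&\text{with }\ \ell+2\tau\le4\Delta+J,\\
&\langle a^{(1)}\rangle_{\tau,\ell}&&\text{with }\ \ell+2\tau\le4\Delta+J-2 .
\end{aligned}\tag{5.12}$$

Suppose that two solutions share these data. By (5.9), their difference satisfies the hypotheses of (5.10) at every step. Once $D<0$ the hypotheses hold trivially. The difference thus vanishes to all orders in $u$, and it is zero.

With $d=2\Delta-2+\lfloor J/2\rfloor$, the number of data in (5.12) is $(d+1)+d+\dots+1$. This equals (5.6). An injective affine map between spaces of equal finite dimension is bijective.

**Result 4.** *Fix the tree-level correlator and $\gamma_{\rm ext}$. For arbitrary values of the data (5.12), there is exactly one one-loop solution with Regge spin at most $J$.*

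### 5.3 Twist-Two Operators

For $J<2$ and $\Delta\ge2$ we can give the twist-two anomalous dimensions at every spin. Let $k_h(x)=x^h\,{}_2F_1(h,h;2h;x)$ and

$$Y(v)=\sum_{\ell\ \rm even}\langle a^{(0)}\gamma\rangle_{2,\ell}\,k_{\ell+1}(1-v).\tag{5.13}$$

By (5.2), (5.3) and (5.11) with $r=0$, the function $Y$ is a combination of $v^j$ and $v^j\log v$ with $|j|\le\Delta-1$. It is odd under $v\to1/v$ because the spins are even. Functions with these two properties form a space of dimension $2\Delta-1$.

We have $\log v=-k_1(1-v)$. The twist-two sums in [10] can be written as

$$\begin{aligned}
Y_0&=v^{-1}-v=2\sum_{\ell\ \rm even}\frac{\ell!^2}{(2\ell)!}\,k_{\ell+1}(1-v),\\
Y_1&=(v^{-1}-2+v)\log v=-4\sum_{\ell\ \rm even}\frac{\ell!^2}{(2\ell)!}\,S_1(\ell)\,k_{\ell+1}(1-v),
\end{aligned}\tag{5.14}$$

where $S_1(\ell)=\sum_{j=1}^\ell 1/j$. The Casimir operator $\mathcal C=(v^{-1}-2+v)(v\partial_v)^2$ multiplies $k_{\ell+1}(1-v)$ by $\ell(\ell+1)$. At small $v$, the leading terms of $\mathcal C^mY_0$ and $\mathcal C^mY_1$ are $m!^2v^{-m-1}$ and $m!^2v^{-m-1}\log v$. For $0\le m\le\Delta-2$ these functions, together with $\log v$, are therefore a basis of the space above. Hence

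$$\langle a^{(0)}\gamma\rangle_{2,\ell}=\frac{\ell!^2}{(2\ell)!}\Big[P_1\big(\ell(\ell+1)\big)\,S_1(\ell)+P_0\big(\ell(\ell+1)\big)+\kappa\,\delta_{\ell,0}\Big],\tag{5.15}$$

where $P_0$ and $P_1$ are polynomials of degree at most $\Delta-2$. By Result 4, all values of the $2\Delta-1$ coefficients occur.

For $\Delta=2$ this is the formula of [10]. The single power of $\log\ell$, the expansion in the Casimir eigenvalue [23] and analyticity down to spin two have all been derived here, for every $\Delta\ge2$.

### 5.4 Comparing with Dimension Two

For $\Delta=2$ we have $P=c\,e_1$, and the four solutions of order zero are

$$f=e_1,\qquad\sum_i(e_1-3X_i)\log X_i,\qquad\lambda\,\Phi,\qquad -e_2\,\Phi .\tag{5.16}$$

Multiplied by $c\,u/v$, they are the functions $\mathcal G_{00}$, $\mathcal G_{10}$, $\mathcal G_{11}$ and $\mathcal G_{\nu_0}$ of [10]. The function called $\mathcal G_{\rm ext}$ there equals our (5.2) minus $\frac23\mathcal G_{10}$. The family of [10] is thus exactly the set of solutions whose coefficients have no poles at $z=\bar z$. The Konishi correlator [24] has $\gamma_{\rm ext}=3$ and

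$$f=-c\Big[\big(\tfrac12\lambda+3e_2\big)\Phi+2\sum_i(e_1-3X_i)\log X_i+6e_1\Big].\tag{5.17}$$

The two remaining solutions with $J<2$ have orders two and one. By the table in section 4.3 they can be taken to be

$$f_{\rm contact}=e_3\,\mathcal D_-\Phi,\qquad f_{\rm exch}=-e_3\,(\partial_1+\partial_2+\partial_3)\Phi .\tag{5.18}$$

Both functions are known from Witten diagrams. The first is the contact solution of [14], which was deliberately set aside in [10]. The second is the crossing-symmetric exchange of a scalar of dimension two [25]. It contributes

$$\frac uv\,f_{\rm exch}=-\frac{u\log v}{1-v}+O(u^2\log u),\tag{5.19}$$

whose leading term is that of $G_{2,0}$. It therefore shifts $\langle a^{(1)}\rangle_{2,0}$ and leaves all other twist-two data unchanged. By crossing it has a pole at $v=0$, so it is not truncated in spin.

In [10] the spin-zero corrections to the twist-two structure constant and anomalous dimension are tied by a relation $\mu_0=-\nu_0$. Equation (5.19) shows that this relation does not follow from crossing and the OPE alone. Its derivation there also uses the large spin formulas for higher twists down to $\ell=0$, which is an additional restriction.

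### 5.5 Higher Loops

The same classification describes the freedom that is left at every order. At order $g^L$, the expansion (5.8) also contains terms $\partial_\tau^mG_{\tau,\ell}$ with $2\le m\le L$. Their coefficients involve only the CFT data of individual operators at orders below $L$.

Take two solutions at order $g^L$ with the same lower-order data and the same external dimension. Their difference has a single logarithm in each channel and solves the homogeneous crossing equation. If it obeys (A1), (A2) and the Regge bound $J$, then it lies in the space counted by (5.6). Under these assumptions, the correlator at any order is fixed by the lower-order data, the external dimension and the order-$g^L$ terms of the finite list (5.12).

## 6 Conclusions and Outlook

We have shown that the OPE, crossing and polynomial Regge growth force every one-loop four-point function to be built from the box function and logarithms. For scalars of any dimensions we constructed all solutions. For identical scalars we also found a finite set of CFT data that parametrises them freely. The number of space-time dimensions entered Result 1 only through the integrality of the exponents, so that result applies to any first-order perturbation obeying (A1) and (A2).

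The Regge spin is an input to the counting, because the non-perturbative bound $J\le1$ [5] need not hold term by term in an expansion. We have also not imposed unitarity inequalities, and we do not claim that every solution is realised by a gauge theory. It would be interesting to find which solutions of positive order occur for operators built from fermions or field strengths. For spinning operators, Result 1 reduces the counting to an algebraic problem, which we have not solved. At two loops, section 5.5 identifies the remaining freedom, but the $\log^2u$ terms require a solution of the one-loop mixing problem.

## A Appendices

### A.1 A Bound on the Order of a Pole

Let $h$ be holomorphic in a punctured disc around $t=0$, with $|h(t)|\le C|\mathrm{Im}\,t|^{-K}$. We show that $h=O(|t|^{-K})$.

This is immediate when $|\mathrm{Im}\,t|\ge\frac14|\mathrm{Re}\,t|$. Otherwise set $t_0=\mathrm{Re}\,t$ and $\eta=|t_0|/2$. On the circle $|\zeta-t_0|=\eta$ we have $|(\zeta-t_0)^2-\eta^2|=2\eta\,|\mathrm{Im}\,\zeta|$. The maximum principle then gives

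$$|h(\zeta)|\,\big|(\zeta-t_0)^2-\eta^2\big|^K\le C\,(2\eta)^K\tag{A.1}$$

inside the circle. At $\zeta=t$ the second factor on the left is at least $\eta^{2K}$. Hence $|h(t)|\le C(2/\eta)^K=O(|t|^{-K})$.

### A.2 Zeros of Polynomials with a Logarithm

Let $I\subset\{0,\dots,N\}$ and

$$E(v)=\sum_{j=0}^Nc_j\,v^j+\sum_{j\in I}c'_j\,v^j\log v .\tag{A.2}$$

If $E$ vanishes at $v=1$ to order $N+1+|I|$, then all its coefficients are zero.

Indeed, as a function of $s=\log v$, $E$ is annihilated by $\prod_{j=0}^N(\partial_s-j)\prod_{j\in I}(\partial_s-j)$. This differential equation has order $N+1+|I|$, and all initial values of $E$ at $s=0$ vanish. Hence $E=0$, and the coefficients vanish because the functions $e^{js}$ and $se^{js}$ are linearly independent.
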